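# The fundamental group of a plane curve with a generalized type D singular point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev computed the fundamental groups of the irreducible maximizing simple sextics with a type $\mathbf D$ singular point. We treat irreducible curves of any degree $d\ge6$ with an analogous point of multiplicity $d-3$, with no restriction on the other singular points. Leaving aside finitely many $j$-invariants in each degree, we find the group explicitly: it is cyclic or a central extension of a triangle group $(2,3,w)$.

## 1. Introduction

### 1.1. Principal results

Throughout, $C\subset\mathbb P^2$ is an irreducible complex curve of degree $d\ge6$ with a point $P$ of multiplicity $d-3$, and $\pi_1=\pi_1(\mathbb P^2\smallsetminus C)$. A *tangent* is a line of the tangent cone at $P$. The branches along a double tangent form a singularity $\mathbf A_n$, $n\ge2$, called the *type* of the tangent.

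**1.1.1. Definition.** The point $P$ is a *generalized type $\mathbf D$ point* if all tangents are simple or double and at most one of them is of type $\mathbf A_2$ or $\mathbf A_4$.

For $d=6$ these are exactly the points $\mathbf D_p$, $p\ge4$. If $p\ge5$, the double tangent is of type $\mathbf A_{p-3}$.

A generic line through $P$ contains four points of $C$, counting $P$. Their $j$-invariant is a rational function $j$ on the pencil, with special values $0,1,\infty$. Call $C$ *extremal* if $j$ is nonconstant, has no other critical values, and has ramification indices at most $3$ over $0$ and at most $2$ over $1$. In each degree there are finitely many such functions up to reparametrization. We assume from now on that

$(*)$ *$P$ is a generalized type $\mathbf D$ point and, if it has a tangent of type $\mathbf A_2$, then $C$ is not extremal.*

Let $\tilde C\subset\Sigma_1$ be the proper transform of $C$ in the blow-up of $P$. The other singular points of $C$ are of type $\mathbf A_n$, of type $\mathbf J_{r,n}$ (where $\mathbf J_{1,n}=\mathbf D_{n+4}$), or of the series $\mathbf E$. Put $w=1$ if one of them is of the series $\mathbf E$ or if a branch of $\tilde C$ is tangent to a fiber. Otherwise, let $w$ be the greatest common divisor of

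- $n+1$ for each point $\mathbf A_n$,
- $n$ for each point $\mathbf J_{r,n}$ other than $P$,
- $n-1$ for each tangent of type $\mathbf A_n$, $n\ge3$.

Let $t=\sum r$, the sum running over the points $\mathbf J_{r,n}$ other than $P$.

We say that $C$ is *of weight six* if $d-6$ tangents are of type $\mathbf A_5$, the others are simple or of type $\mathbf A_2$, and the singular points other than $P$ form a set $\bigoplus\mathbf A_{3i-1}$ with $\sum i=6$.

**1.1.2. Theorem.** *Assume $(*)$ and let $C$ not be of weight six. Then $w$ is odd. If $w=1$, then $\pi_1=\mathbb Z_d$. If $w\ge3$, then $\pi_1$ is the subgroup of words of even length in*
$$\langle\sigma_1,\sigma_2\mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\ [\sigma_1^w,\sigma_2]=1,\ (\sigma_1\sigma_2)^{3(d-1-t)}=\sigma_1^{4d-6-6t}\rangle .$$
*It is a central extension of the triangle group $T_w$ of type $(2,3,w)$, and its commutator subgroup is the fundamental group of the Brieskorn manifold $M(2,3,w)$.*

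**1.1.3. Theorem.** *Assume $(*)$ and let $C$ be of weight six. Then $d=6,7,8$ or $9$, and $\pi_1$ is, respectively,*
$$\mathbb Z_2*\mathbb Z_3,\qquad SL(2,\mathbb F_5)\times\mathbb Z_7,\qquad SL(2,\mathbb F_5)\odot\mathbb Z_{16},\qquad SL(2,\mathbb F_5)\times\mathbb Z_9 .$$

Here $\odot$ is the central product over $\mathbb Z_2$. Every odd $w\ge3$ and all four groups of Theorem 1.1.3 occur, see 5.2.

### 1.2. Plane sextics and earlier work

By [5], an irreducible maximizing simple sextic with a type $\mathbf D$ point has the group $\mathbb Z_2*\mathbb Z_3$ if it is of torus type and $\mathbb Z_6$ otherwise. The non-maximizing sextics are treated in [1]. The group $SL(2,\mathbb F_3)\times\mathbb Z_2$ listed there is the case $(d,w,t)=(6,3,1)$ of Theorem 1.1.2.

In arbitrary degree, the groups are known when $P$ has multiplicity $d-2$, see [3]. For multiplicity $d-3$, the known general results concern dihedral quotients [6] and Alexander modules [7]. The question of which finite groups occur is Problem 5.5.1 in [8], and our theorems restrict the answer completely to the groups above for the curves satisfying $(*)$. A central extension of $T_7$ appeared earlier as the group of a quintic, see [2], [3].

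For simple sextics, the second half of $(*)$ can be dropped by [1] and [5]. We do not know whether it can be dropped for $d\ge7$.

The proof rests on the slopes and bigonal insertions of [5] and on the idea, taken from [6], of attaching a subgroup of the modular group to a quotient of $\pi_1$. We use two facts about sextics: the group of curve no. 18 in [5], and the criterion of torus type in [4].

### 1.3. Contents of the paper

Section 2 recalls the presentation of $\pi_1$. Section 3 introduces flat regions and the counting formula (3.3). The two theorems are proved in Sections 4 and 5.

## 2. The trigonal model

### 2.1. The Zariski–van Kampen presentation

Let $E\subset\Sigma_1$ be the exceptional section. We identify the fibers with the lines through $P$; those that are not tangents are called *proper*. Put $\nu=2$ for a tangent of type $\mathbf A_2$, $\nu=1$ for any other tangent, and $\nu=0$ for a proper fiber. After $\nu$ elementary transformations in each fiber, $\tilde C$ becomes its *trigonal model* $B\subset\Sigma_k$, where $k=1+\sum\nu$. There are at least two tangents, so $k\ge3$.

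The braid group $\mathbb B_3$ acts on the free group $\langle\alpha_1,\alpha_2,\alpha_3\rangle$ by $\sigma_i\colon\alpha_i\mapsto\alpha_i\alpha_{i+1}\alpha_i^{-1}$, $\alpha_{i+1}\mapsto\alpha_i$. The element $\Delta^2=(\sigma_1\sigma_2)^3$ acts as the conjugation by $\rho=\alpha_1\alpha_2\alpha_3$. By [5, §3.4],
$$\pi_1=\langle\alpha_1,\alpha_2,\alpha_3\mid \mathfrak m_i(\alpha)=\varkappa_i\alpha\varkappa_i^{-1}\ \text{ for all }i,\alpha;\ \ \zeta=1\rangle,\qquad \zeta=\rho^k(\varkappa_l\cdots\varkappa_1)^{-1}.$$
Here $\mathfrak m_i\in\mathbb B_3$ and $\varkappa_i$ are the monodromy and the slope of the $i$-th singular fiber, and $\mathfrak m_l\cdots\mathfrak m_1=\Delta^{2k}$. The first relations are the *braid relations*. The word $\zeta$ has degree $d$ and is central modulo the braid relations.

Since $C$ is irreducible, every meridian generates $\pi_1$ as a normal subgroup. Hence, in any quotient,

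(2.1) *a normal subgroup centralized by a meridian is central.*

### 2.2. Singular fibers

**2.2.1. Lemma.** *If a branch of $\tilde C$ is tangent to a fiber $F$ at $Q=F\cap E$, then $\pi_1$ is abelian.*

*Proof.* If $F$ is a simple tangent, the local group of $\tilde C\cup E$ at $Q$ is abelian. It contains $\rho$ and two of the three generators, so it maps onto $\pi_1$.

Otherwise, $Q$ is a node or an ordinary cusp and $F\cap\tilde C=\{Q\}$, so the local group again maps onto $\pi_1$. Blow up $Q$, and let $\mu$ be a meridian of the new exceptional curve. The loop in $F$ about $Q$ is trivial in $\pi_1$ and equals $\mu\alpha$ for a meridian $\alpha$. For a node, $\mu$ is central in the local group. For a cusp, the local group is generated by $\mu$ and $\alpha$. In both cases $\pi_1$ is abelian. ∎

For the remaining fibers, a suitable geometric basis gives the following data, see [5, §§3.5, 3.6]. The integer $m$ is the order of the pole of $j$.

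- **(a)** Proper parabolic fibers: $\mathfrak m=\Delta^{2r}\sigma_1^m$ and $\varkappa=1$. For $r=0$ the fiber contains a vertical tangency ($m=1$) or a point $\mathbf A_{m-1}$. For $r\ge1$ it contains a point $\mathbf J_{r,m}$.
- **(b)** Proper *elliptic* fibers: $\mathfrak m=\Delta^{2r}\beta$ with $\beta=\sigma_2\sigma_1$, $\sigma_1\sigma_2\sigma_1$ or $(\sigma_2\sigma_1)^2$, and $\varkappa=1$, $m=0$. For $r=0$ these are the fibers $\tilde{\mathbf A}_0^{**}$, $\tilde{\mathbf A}_1^*$, $\tilde{\mathbf A}_2^*$, tangent to a branch. For $r\ge1$ they contain a point of the series $\mathbf E$.
- **(c)** Simple tangents and tangents of type $\mathbf A_2$: $\mathfrak m=\sigma_1^m$ with $m\ge2\nu$, and $\varkappa=(\alpha_1\alpha_2)^\nu$. The braid relations are $[(\alpha_1\alpha_2)^\nu,\alpha_3]=1$ and $\sigma_1^{m-2\nu}=\mathrm{id}$. If $m>2\nu$, the fiber also contains a vertical tangency or a point $\mathbf A_{m-2\nu-1}$.
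- **(d)** Tangents of type $\mathbf A_n$, $n\ge3$: $\mathfrak m=\sigma_1^m$ with $m=n-3$, and $\varkappa=\alpha_3$.

A fiber $\tilde{\mathbf A}_0^{**}$ or $\tilde{\mathbf A}_1^*$, or a tangent of type $\mathbf A_3$, makes a meridian central, and then $\pi_1$ is abelian.

## 3. Flat regions

From here to the end of 4.6, **$G$ is a quotient of $\pi_1$ in which $\rho$ is not central**. The fibers shown in 2.2 to make $\pi_1$ abelian are therefore absent. All tangents have $m>0$, and $j$ is not constant.

### 3.1. The skeleton of $G$

A *triple* is the image $(a,b,c)$ in $G$ of a geometric basis. Its entries are meridians, they generate $G$, and $abc=\rho$.

Consider the trivalent planar tree of $\mathbb B_3/\Delta^2=PSL(2,\mathbb Z)$. Each vertex carries a triple, defined up to the *rotation* $(a,b,c)\mapsto(b,c,\rho^{-1}a\rho)$. The entries label the three adjacent regions, up to conjugation by $\rho$. The edge between $b$ and $c$ leads to the triple $(b,b^{-1}ab,c)$. Thus the triples around a region $y$ are $(x_i,x_{i+1},y)$, where
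$$x_ix_{i+1}=\delta,\qquad x_{i+2}=\delta^{-1}x_i\delta.\tag{3.1}$$
The region *satisfies $R_m$* if $x_{i+m}=x_i$ for all $i$. This is the relation $\sigma_1^m=\mathrm{id}$. Reversing and inverting all triples gives the mirror image of the labelled tree, so each statement about triples has a mirror version.

Let $\Lambda\subset PSL(2,\mathbb Z)$ be the subgroup changing the triples by a global conjugation in $G$. The conjugating elements commute with $\rho$. Let $\mathrm{Sk}$ be the quotient of the tree by $\Lambda$, embedded in the modular curve $X$ of $\Lambda$. Its regions correspond to the cusps, and the *width* of a region is its number of corners.

By the braid relations, $\Lambda$ contains the monodromy group. Hence $j$ lifts to a holomorphic map
$$f\colon\mathbb P^1\to X,\qquad e:=\deg f,$$
cf. [6]. In particular $X$ has genus zero, and $C$ is extremal if $e=1$. A fiber with $m>0$ lies over a region, with ramification index $m/\text{width}$. Over an elliptic point of $X$, the ramification index is divisible by the order of the point, except at elliptic fibers.

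### 3.2. Chains

A region is *flat* if its label commutes with $\rho$. A fiber over such a region is also called flat.

**3.2.1. Lemma.**
1. *Flat regions are pairwise non-adjacent and have width $1$ or $2$.*
2. *All tangents not of type $\mathbf A_2$ are flat, and so are the fibers (a) with $r=1$, $m>0$. A tangent of type $\mathbf A_2$ lies over a region of width dividing $4$.*
3. *The image of $\rho$ in $G/Z(G)$ is not central.*

*Proof.* Two entries of a triple and $\rho$ generate $G$, cf. [5, §5.2]. If $(ab)^n$ commutes with $c$, then $\sigma_1^{2n}$ acts on $(a,b,c)$ as the conjugation by $(ab)^n$. Together with 2.2 and the fact that slopes commute with $\rho$, these remarks give (1) and (2). In particular, flat regions exist.

If (3) failed, $\gamma\mapsto[\gamma,\rho]$ would be a homomorphism $G\to Z(G)$. It vanishes on a flat label, which is a meridian, so it would be trivial. ∎

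The group $G$ acts by conjugation on the conjugacy class $\Omega$ of $\rho$. Given a triple $(a,x,b)$, put $\rho_i=x^i\rho x^{-i}$. We write $[i]$ for $\rho_i$ regarded as a point of $\Omega$.

Walk around the region $x$, starting along the edge between $x$ and $b$. The successive neighbors have labels
$$z_0=b,\qquad z_1=x^{-1}ax,\qquad z_{i+2}=x^{-1}\rho z_i\rho^{-1}x .$$
The edge *starts a chain of length $N$* if $z_1,z_3,\dots,z_{2N-1}$ are flat. In $\mathrm{Sk}$ this is a row of $N$ bigons between the regions $x$ and $b$, possibly folded. By induction,
$$z_{2i-1}=x^{-i}ax^i\qquad(1\le i\le N+1).\tag{3.2}$$
Rotating and taking mirror images, we obtain the following.

**3.2.2. Lemma.** *The three edges at $(a,x,b)$ start chains of length $N$ under the following necessary and sufficient conditions.*
- *The edge between $x$ and $b$: $a$ fixes $[1],\dots,[N]$.*
- *The edge between $a$ and $x$: $b$ fixes $[-1],\dots,[-N]$.*
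- *The third edge: $x$ fixes $a^{-1}[0],\dots,a^{-N}[0]$.* ∎

**3.2.3. Lemma.** *The element $a$ does not fix all points $[i]$, $i\in\mathbb Z$.*

*Proof.* Otherwise the elements $x^{-i}ax^i$ commute with $\rho$. They then generate a normal subgroup of $G=\langle a,x,\rho\rangle$. This subgroup contains a meridian, so it is $G$, and $\rho$ is central. ∎

### 3.3. The reduced skeleton

By Lemma 3.2.3, some vertex is not adjacent to a flat region. Such vertices form a connected graph $\mathrm{Sk}'\subset X$, from which $\mathrm{Sk}$ is recovered by inserting a chain of some length $N\ge0$ into each edge.

The vertices of $\mathrm{Sk}'$ are trivalent or monovalent, the latter being the elliptic points of order $3$. There may also be *half-edges*, that is, edges folded in the middle, for which $N$ refers to the unfolded chain. A half-edge terminates at a point of $X$ called an *end*. This point is either elliptic of order $2$ or a flat cusp of width $1$.

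The regions of $\mathrm{Sk}'$ are the non-flat regions of $\mathrm{Sk}$. The width of such a region is $\sum(1+2N)$ over its sides, a half-edge counting once.

Let $\omega>0$ be the number of vertices of $\mathrm{Sk}'$, a monovalent vertex counting as $1/3$. The index of $\Lambda$ is $3\omega$ plus three times the total width of the flat regions. Multiply this by $e$ and use $\deg j=\sum m$ and $\sum\deg\mathfrak m=6k$. The result is
$$e\omega=2-\sum_F\operatorname{def}F,\qquad
\operatorname{def}F=\tfrac13(\deg\mathfrak m-m)-2\nu+\begin{cases}m,&F\text{ flat},\\0,&\text{otherwise.}\end{cases}\tag{3.3}$$
The *defects* $\operatorname{def}F$ are as follows.

| Fiber | Defect |
|---|---|
| non-flat tangent of type $\mathbf A_2$ | $-4$ |
| tangent of type $\mathbf A_4$ | $-1$ |
| any other tangent | $m-2\nu\ge0$ |
| fiber (a) | $2r$, plus $m$ if flat |
| $\tilde{\mathbf A}_2^*$ | $4/3$ |
| fiber through a point $\mathbf E_6$ | $8/3$ |
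| any other elliptic fiber | $\ge3$ |

By Definition 1.1.1, at most one defect is negative.

Suppose that $\mathrm{Sk}'$ has no monovalent vertices, and let $o$ be the number of ends. By Euler's formula there are $2+(\omega-o)/2$ regions. The permutation representation $\Lambda\to\mathbb S_3$ defines a triple covering of $X$, which is connected because $C$ is irreducible. It is simply branched at the ends and at the regions of odd width. Hence
$$o+\#\{\text{regions of }\mathrm{Sk}'\text{ of odd width}\}\ge4.\tag{3.4}$$

### 3.4. A tangent of type $\mathbf A_4$

Such a tangent lies over a flat monogon with a triple $(a,b,g)$, on which $\sigma_1$ acts as the conjugation by $g$. Thus $b=g^{-1}ag$ and, applying $\sigma_1^2$, we get $ab=g^2$ modulo $Z(G)$. Put $s=g^{-1}a$ and $x=a^{-1}ga$. The edge between $a$ and $b$ leads to the triple $(a,x,b)$, and in $G/Z(G)$ we have
$$s^2=1,\qquad (a,x,b)=(sx,x,xs),\qquad g=sxs,\qquad\rho=g^3.\tag{3.5}$$
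The subgroup $\langle x,g\rangle$ is normal, so it is the whole group. By Lemma 3.2.1(3), $x$ is not flat, so the half-edge in question has $N=1$. Moreover,

(3.6) *the square of a meridian is not central in $G$,*

since $x^2=s^2=(sx)^2=1$ would make $G/Z(G)$ abelian.

## 4. Proof of Theorem 1.1.2

Call $G$ *standard* if $\mathrm{Sk}'$ consists of a monovalent vertex and a half-edge with $N=1$, and its only region satisfies $R_3$. In this case $\Lambda$ is conjugate to $\Gamma_0(3)$. In 4.1–4.6 we show that $G$ is always standard and $C$ is of weight six. In 4.7 we compute $\pi_1$ when $\rho$ is central.

### 4.1. Standard groups

Let $G$ be standard, let $(a,x,b)$ be a triple at the monovalent vertex, and put $u=x^{-1}ax$. The relations $R_3$ give
$$uxu=xux,\qquad (a,x,b)=(u^{-1}xu,\,x,\,uxu^{-1}),\qquad\rho=(ux)^3u^{-3}.\tag{4.1}$$
The flat monogon has the triple $(x,u^2xu^{-2},u)$, on which $\sigma_1$ acts as the conjugation by $u^{-2}$. Hence a tangent (d) makes $u^{2m+1}$ central.

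**4.1.1. Lemma.** *If $G$ is standard, then $C$ is of weight six. All tangents are flat with $m=2\nu$, and all other singular fibers are non-flat fibers (a) with $r=0$.*

*Proof.* A tangent of type $\mathbf A_4$ would make $u^3$, and hence $\rho$, central. A tangent of type $\mathbf A_2$ is flat, since $3\nmid4$. So every defect is $0$ or at least $1$.

Counting over the flat monogon gives $e\ge2\sum\nu\ge4$, and (3.3) gives $\sum\operatorname{def}F\le2/3$. Thus all defects vanish, $e=6$ and $\sum\nu=3$. Each tangent (d) is of type $\mathbf A_5$, and their number is $d-3-\sum\nu=d-6$. The remaining fibers have $3\mid m$ and $\sum m=3e=18$. ∎

A fiber $\tilde{\mathbf A}_2^*$ gives a triple $(a,b,a)$ with $aba=bab$. Then $\Lambda$ contains a conjugate of $\langle\sigma_2\sigma_1,\sigma_1^3\rangle$, which is a conjugate of the maximal subgroup $\Gamma_0(3)$. Both flat and non-flat regions exist, so $G$ is standard. In 4.2 and 4.3 we may therefore assume that all elliptic fibers have defect at least $8/3$.

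### 4.2. A tangent of type $\mathbf A_2$

**4.2.1. Lemma.** *A tangent of type $\mathbf A_2$ is flat.*

*Proof.* Suppose it lies over a non-flat region $R$. The width of $R$ divides $4$ and is at least $4/e$. We have $e\omega\le6$ by (3.3) and $e\ge2$ by $(*)$. Some chain is nonempty.

If $R$ were the only region of $\mathrm{Sk}'$, its width would be odd and at least $3$ when it has one corner, and greater than $4$ otherwise. So there are at least two regions.

*Suppose there is no monovalent vertex.* Then $o\le\omega\le3$. If $R$ has width $1$, then $e\ge4$ and $\omega=o=1$, contrary to (3.4). So $R$ has even width, and (3.4) gives $\omega=o=3$. Then $e=2$ and all other defects vanish. There are thus no elliptic fibers, and all flat fibers have even $m$. The double covering $f$ is then ramified over three ends, which is impossible.

*Suppose there is a monovalent vertex.* Either $3\mid e$, or there is an elliptic fiber and $e\omega\le10/3$. In both cases $\omega\le2$, so $\mathrm{Sk}'$ is a loop with a pendant edge, and $\omega=4/3$. Both regions have odd width. Hence $R$ has width $1$, $e=4$ and $e\omega=16/3$. This fits neither case. ∎

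### 4.3. The remaining skeletons

**4.3.1. Lemma.** *If $G$ is not standard, then $e=1$, there is a tangent of type $\mathbf A_4$, and $\mathrm{Sk}'$ has three vertices, all trivalent. One of them, $v$, carries the half-edge of 3.4. There are two possibilities.*

- **I.** *Each of the other two edges at $v$ ends at a vertex with a loop.*
- **II.** *These two edges join $v$ to one vertex $v'$ and enclose the half-edge. The third edge at $v'$ lies outside and ends at a vertex with a loop.*

*Each non-flat region of width $m$ satisfies $R_m$, and at least one edge carries a bigon.*

*Proof.* Now $0<e\omega\le3$, and $e\omega\le2$ in the absence of a tangent of type $\mathbf A_4$.

*Step 1: there are no elliptic fibers.* Otherwise we have a point $\mathbf E_6$, a tangent of type $\mathbf A_4$, and $e\omega=1/3$. By 3.4 the index of $\Lambda$ is $4$. So $6k=4+8$, contrary to $k\ge3$.

It follows that $3\mid e$ if there is a monovalent vertex. Also, all fibers over non-flat regions are fibers (a) with $r=0$.

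*Step 2: at most one flat fiber has odd $m$.* In the absence of a tangent of type $\mathbf A_4$, this follows from (3.3). In its presence, a second such fiber is a proper fiber with $r=0$ and $m=1$, a simple tangent with $m=3$, or a tangent of type $\mathbf A_6$.

In the first two cases there is a triple $(a,a,c)$ with $[a^2,c]=1$. In the third, $e\ge3$ and $\omega\le2/3$, so there is only one flat monogon. Both $\sigma_1$ and $\sigma_1^3$ act on its triple as the conjugation by $g$, so $g^2$ is central. All three cases contradict (3.6).

Thus $f$ has at most one point of odd ramification index over the ends. We use this together with the following fact.

(4.2) *A rational function of degree at most $3$ has at least two points of odd ramification index over any three values.*

*Step 3: $e\ge2$.* Here $\omega\le3/2$. If there is no monovalent vertex, then $\omega=1$, $e\le3$, and $o=3$ by (3.4). This contradicts (4.2).

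So $3\mid e$, $\omega\le1$, and all vertices are monovalent. If there were two of them, all widths would be even, all $\mathfrak m_i$ would be pure braids, and $C$ would be reducible. Hence $\mathrm{Sk}'$ is one vertex with a half-edge, $e\in\{3,6,9\}$, and the only region has width $2N+1$ with $N\ge1$.

Let $\gamma$ be the greatest common divisor of the ramification indices over this region. It is odd, for otherwise at most one $\mathfrak m_i$ would be non-pure and $C$ would be reducible. If $3\mid\gamma$, then $f$ lifts to the cyclic triple covering of $X$ branched at the vertex and at this cusp. The lift contradicts (4.2) at the three preimages of the end. So $\gamma=1$, and $R_{2N+1}$ holds.

Let $(a,x,b)$ be a triple at the vertex. By (3.2), $b=z_{2N+1}=x^{-N-1}ax^{N+1}$. Put $\delta=ax=\rho b^{-1}$ and $v_i=\delta^i[0]$. By Lemma 3.2.2, $v_i=[i]$ for $0\le i\le N$, and $x$ fixes $v_{-1},\dots,v_{-N}$. Since $b[0]=v_{-1}$, we have
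$$v_{N+1}=a[N+1]=x^{N+1}b[0]=v_{-1}.$$
Hence $v_2=v_{-N}$. If $N\ge2$, then $x$ fixes $[2]$, so $x$ is flat, which is false. Thus $N=1$ and $G$ is standard.

*Step 4: $e=1$.* There are no monovalent vertices, $o\le1$ and $\omega\le3$. By (3.4), $\omega=3$, $o=1$, and all three regions have odd width. By (3.3) there is a tangent of type $\mathbf A_4$, and any other tangent gives a flat bigon.

Erasing the half-edge leaves a theta graph or a dumbbell. All regions have an odd number of corners only if the half-edge is attached to the bar of the dumbbell or to the inside of one of its loops. These are I and II. ∎

### 4.4. The edges at $v$

In 4.4–4.6 we rule out I and II. Replace $G$ by its quotient by a normal subgroup that is maximal subject to $\rho$ remaining non-central. Such a subgroup exists because $G$ is finitely generated. The new group has trivial center by Lemma 3.2.1(3). It is not standard by Lemma 4.1.1, so Lemma 4.3.1 applies to it.

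Now (3.5) holds in $G$, and $(a,x,b)$ is the triple at $v$. Write $[\infty]$ for the point $x^3\in\Omega$. Then $x$ fixes $[\infty]$, the involution $s$ interchanges $[0]$ and $[\infty]$, and $\rho=sx^3s$. Since $x$ is not flat,

(4.3) *$x$ fixes no point $[i]$, $i\in\mathbb Z$.*

**4.4.1. Lemma.** *The two edges at $v$ carry at most one bigon in total. If it lies between $x$ and $b$, then $s[1]=[2]$. If it lies between $a$ and $x$, then $s[-1]=[-2]$.*

*Proof.* The formulas follow from Lemma 3.2.2. Two bigons between $x$ and $b$ would give $s[3]=[2]=s[1]$, so $[3]=[1]$, contrary to Lemma 3.2.3. The other edge is symmetric.

Suppose that each edge carries one bigon. Then $\rho[-1]=[2]$ and $\rho[-2]=[1]$. Hence, for every $i$, the elements $\rho_i$ and $x^3$ act in the same way on $[i-1]$ and $[i-2]$. In particular $\rho_2[1]=[4]$. Since $\rho_2=\rho_0\rho_{-1}\rho_0^{-1}$, also $\rho_1[2]=[5]$.

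For $c_i=\rho_{i+3}\rho_i^{-1}$ these formulas give $c_1=\rho_2\rho_1\rho_2^{-1}\rho_1^{-1}=c_2^{-1}$. Thus $x$ inverts $c_0=[x^3,g^3]$, and so does $s$. The subgroup $\langle c_0\rangle$ is normal and is centralized by $a=sx$. By (2.1), $c_0=1$.

It follows that $\Omega=\{[\infty],[0],[1],[2]\}$ and that $G$ acts on $\Omega$ as the alternating group. The elements of $\Omega$ commute, and their product is central, hence trivial. Each meridian $y$ fixes exactly one point, namely $y^3$. So all chains have length at most $1$.

Consider a loop of $\mathrm{Sk}'$. If it carried no bigon, two entries of a triple would be equal, and $G$ would act on $\Omega$ through a cyclic group. So it carries one bigon, and its interior satisfies $R_3$. We obtain a triple $(u,z,y)$ with $u$ flat, $u^3=\rho$ and $uzu=zuz$. Then $G=\langle u,z\rangle$, and the central element $(uz)^3=(u^2z)^2$ is trivial. On the other hand,
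$$(uz)^3=(\rho y^{-1})^3=\rho\cdot y^{-1}\rho y\cdot y^{-2}\rho y^2\cdot y^{-3}=y^{-6}.$$
Hence $\rho^2=1$ and $y=z^{-1}u^{-4}=u^2zu^{-2}$. The adjacent triple $(z,uzu^{-1},u^2zu^{-2})$ is then rotated by the conjugation by $u$. Its vertex is monovalent, a contradiction. ∎

### 4.5. Skeleton I

By mirror symmetry, we may assume that the edge between $x$ and $b$ carries no bigon. Its two sides lie in the same region, so $x=hbh^{-1}$ for some $h$ commuting with $\rho$. Since $b[0]=[\infty]$ and $b^2[0]=[1]$, we have
$$h[\infty]=[1],\qquad h[1]=[2].$$
The edge leads to the triple $(x,y,b)$, where $y=x^{-1}sx^2$ labels the interior of the loop.

Suppose the loop carries a bigon. By Lemma 3.2.2, $x$ fixes $y[0]=x^{-1}s[2]$. Then $g$, and hence $\rho$, fixes $[2]$. Also $b$ fixes $y^{-1}[0]=b\rho^{-1}[1]$. Therefore $x$ fixes $h\rho^{-1}[1]=\rho^{-1}[2]=[2]$, contrary to (4.3).

So the loop carries no bigon, and by $R_1$ we may take $h=\rho$. Then $[1]=\rho[\infty]=s[3]$.

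If the other edge at $v$ carried no bigon, the same argument would show that its loop carries none, and there would be no bigons at all. So it carries one. Then $b$ fixes $[-1]$, and $x$ fixes
$$\rho[-1]=sx^3[-2]=s[1]=[3].$$
This contradicts (4.3).

### 4.6. Skeleton II

Apply (3.1) to the region $b$, with $x_0=a$, $x_1=x$ and $\delta=sx^2$.

Suppose an edge at $v$ carries a bigon, say the edge between $x$ and $b$. The region $b$ has width $7$, so $x_{-5}=x_2$ is flat. This means that $x$ fixes $\delta^{-3}[0]=x^{-2}s[-2]$. Then $g$ fixes $[-2]$, so $\rho_0$ commutes with $\rho_{-2}$ and $\rho_2$. The point fixed by $x$ is therefore $s[-2]=\rho^{-1}s[1]=\rho^{-1}[2]=[2]$, contrary to (4.3).

Hence the region $b$ has width $5$. Since $\delta^2=g^2x^2$, the relation $x_2=x_{-3}$ reads
$$y:=x^{-1}sx^2=g^2xg^{-2}.\tag{4.4}$$
The element $\delta^5=(x\delta^2)^2$ is central, hence trivial. So $(x^3g^2)^2=1$, and conjugation by $s$ gives $(\rho x^2)^2=1$. Equivalently,
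$$\rho_i\rho_{i+2}=x^{-4}\quad\text{for all }i.\tag{4.5}$$
In particular, the group $L=\langle\rho_i:i\in\mathbb Z\rangle$ is generated by any three consecutive $\rho_i$.

The triple at $v'$ is $(x,y,b)$. Let $p$ and $q$ be the numbers of bigons on the third edge at $v'$ and on the loop. Walking around $x$ to the vertex of the loop, we reach a triple $(A,x,D)$ in which $D$ labels the interior of the loop. This region satisfies $R_{2q+1}$. By Lemma 3.2.2,

- $A$ fixes $[1],\dots,[q]$;
- $x$ fixes $A^{-1}[0],\dots,A^{-q}[0]$;
- $D$ fixes $[-1],\dots,[-p]$.

By (4.5) and Lemma 3.2.3, $q\le2$.

**4.6.1. The case $q=2$.** Put $\epsilon=Ax$ and $v_i=\epsilon^i\rho\epsilon^{-i}$, so that $v_i=\rho_i$ for $i=0,1,2$. The element $x$ fixes $v_{-1}$. It also fixes $v_3$, because $x=\epsilon^2A\epsilon^{-2}$ by $R_5$. By (4.5), $v_0v_2$ commutes with $v_{-1}$ and $v_3$. Furthermore,
$$\epsilon x\epsilon^{-1}\colon(v_0,v_1,v_2)\mapsto(v_0,v_2,v_3),\qquad
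\epsilon^{-1}x\epsilon\colon(v_{-1},v_0,v_2)\mapsto(v_0,v_1,v_2).$$
Hence $[\rho_0\rho_1,\rho_2]=[\rho_0,\rho_1\rho_2]=1$, and $\rho_0\rho_1\rho_2$ is central in $L$.

So $[L,L]$ lies in $\langle\rho_1,\rho_2\rangle$ and is centralized by $A$. It is normalized by $x$ and $\rho$, so it is trivial by (2.1). Thus $\rho$ and $x^4$ fix all points $[i]$, and $g^4$ fixes $[\infty]$.

By (4.4), the element $xg^2$ takes the pair $([0],[1])$ to $([1],g^2[\infty])$. Hence $\rho_1$ fixes $g^2[\infty]$. Conjugating by $\rho^2=g^6$, we find that $\rho_1$ fixes $[\infty]$. So both $x^3$ and $x^4$ fix $[1]$, contrary to (4.3).

**4.6.2. The case $q\le1$, $p\ge1$.** Put $\mu_i=x^i\rho^{-1}[1]\in\Omega$. There is a triple $(x,u,y)$ with $u$ flat, so $y^{-1}[0]=\mu_0$. By (4.4),
$$s[1]=\mu_2,\qquad g^2[-1]=\mu_0 .$$
It follows that
$$s\mu_0=x^{-3}s[1]=\mu_{-1},\qquad \rho[-1]=sxs\,\mu_0=\mu_{-1}.$$
The last equality says that $\rho_0\rho_{-1}\rho_0=\rho_{-1}\rho_0\rho_{-1}$.

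We claim that $x^2$ fixes $\mu_0$. If $q=0$, then $A=x$, and $D=x^{-2}\rho$ fixes $[-1]$. So $\mu_{-1}=[1]$, and applying $s$ gives $\mu_0=\mu_2$.

If $q=1$, then $z=x^{-1}Ax$ commutes with $\rho$, and $A=z^{-1}xz$ by $R_3$. We have $A[0]=AxD[-1]=\mu_{-1}$, so $z[-1]=\mu_{-2}$. We also have $z^{-1}[1]=A[0]=\rho[-1]$, so $z[-1]=\mu_0$. This proves the claim.

Applying $s$ to $\mu_0=\mu_2$ gives $\mu_{-1}=[1]$. So $x^2$ fixes $[1]$, and $\rho[-1]=[1]=[-1]$. Thus $\rho_0$ and $\rho_{-1}$ both commute and satisfy the braid relation. They are therefore equal, contrary to (4.3).

**4.6.3. The case $q\le1$, $p=0$.** Since there is a bigon, $q=1$ and $k=3$. Then $B$ is the trigonal model of the sextic $\mathbf D_7\oplus\mathbf A_6\oplus\mathbf A_4\oplus\mathbf A_2$, no. 18 in [5]. The group $G$ satisfies the braid relations of this sextic. Its center is trivial, so it satisfies $\zeta=1$ as well. By [5, §5.6], $G$ is a quotient of $\mathbb Z_6$, a contradiction.

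We have proved the following.

**4.6.4. Proposition.** *If $\rho$ is not central in $\pi_1$, then $\pi_1$ is standard and $C$ is of weight six.* ∎

### 4.7. The case of central $\rho$

Let $C$ not be of weight six, so that $\rho$ is central. In the situation of Lemma 2.2.1 we have $w=1$ and $\pi_1=\mathbb Z_d$. We may thus assume that all singular fibers are as in (a)–(d).

Define
$$\varphi(\alpha_1)=\sigma_2^2,\qquad\varphi(\alpha_2)=\sigma_1\sigma_2^2\sigma_1^{-1},\qquad\varphi(\alpha_3)=\sigma_1^2 .$$
Then $\varphi(\rho)=\Delta^2$, and $\varphi$ identifies $\langle\alpha_1,\alpha_2,\alpha_3\mid\rho\text{ central}\rangle$ with the pure braid group $\mathbb P_3$. Let $\theta$ be the automorphism $\sigma_i\mapsto\sigma_i^{-1}$ of $\mathbb B_3$. A check on the generators gives
$$\varphi(\beta(\alpha))=\theta(\beta)\varphi(\alpha)\theta(\beta)^{-1},\qquad\beta\in\mathbb B_3 .$$
Thus $\pi_1$ is a quotient of $\mathbb P_3$, and the braid relations say that the elements $\eta_i=\varphi(\varkappa_i)^{-1}\theta(\mathfrak m_i)$ act trivially on it. In the cases (a), (c), (d), respectively, $\eta_i^{-1}$ is conjugate to
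$$\Delta^{2r}\sigma_1^m,\qquad\Delta^{2\nu}\sigma_1^{m-2\nu},\qquad\sigma_1^{n-1}.\tag{4.6}$$
In case (b), $\eta_i$ has order $2$ or $3$ modulo $\Delta^2$.

Let $H\subset\mathbb B_3$ be generated by $\mathbb P_3$ and the $\eta_i$. It acts on $\pi_1$ by inner automorphisms. Hence $\pi_1/Z(\pi_1)$ is a quotient of $H/\Delta^2$ in which all $\eta_i$ vanish.

The image of $H$ in $\mathbb S_3$ is transitive. It follows that $w$ is odd. It also follows that either $H/\Delta^2=\mathbb Z_2*\mathbb Z_3$, or $H/\Delta^2=\mathbb Z_3*\mathbb Z_3$ and there is an elliptic fiber. If there is an elliptic fiber, $\pi_1/Z(\pi_1)$ is cyclic. Otherwise it is a quotient of $T_w$ by (4.6). In particular, $\pi_1=\mathbb Z_d$ if $w=1$.

Let $w\ge3$ and $V_w=\mathbb B_3/[\sigma_1^w,\sigma_2]$. All $\eta_i$ are central in $V_w$. Hence $\varphi$ induces a homomorphism $\pi_1\to V_w/\langle\varphi(\zeta)\rangle$. Since $w$ is odd, its image is the subgroup of words of even length.

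Let $n'$ be the sum of $\nu$ over the tangents (c), so that $2k-n'=d-1$. In $V_w$ we have
$$\varphi(\zeta)=\Delta^{2k}\,\theta(\Delta^{2k})^{-1}\prod\eta_i=\Delta^{2(2k-n'-t)}\sigma_1^{-S}$$
for some $S$ divisible by $w$. This element has degree $2d$, so $S=4d-6-6t$. This is the relation in the theorem.

It remains to prove that $\varphi$ is injective on $\pi_1$. Comparing degrees shows that its kernel lies in $[\pi_1,\pi_1]$. Since $T_w$ has trivial center, the preceding discussion shows that $\varphi$ identifies $\pi_1/Z(\pi_1)$ with $T_w$.

Every central extension of $\mathbb B_3=\langle y,z\mid y^2=z^3\rangle$ splits. So the projection $\mathbb B_3\to T_w$ lifts to $\pi_1$, and the lift factors through a homomorphism $\psi\colon V_w\to\pi_1$. It maps $[V_w,V_w]$ onto $[\pi_1,\pi_1]$. The composition $\varphi\psi$ agrees with the projection $V_w\to V_w/\langle\varphi(\zeta)\rangle$ modulo the center, and hence exactly on $[V_w,V_w]$. There the projection is injective, because $\varphi(\zeta)$ has nonzero degree. This proves the injectivity of $\varphi$.

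Finally, $[V_w,V_w]$ is isomorphic to the kernel of $\mathbb B_3/\sigma_1^w\to\mathbb Z_w$. This is the fundamental group of the $w$-fold cyclic branched covering of the trefoil, which is $M(2,3,w)$ by [9]. ∎

## 5. Proof of Theorem 1.1.3

### 5.1. Reduction to a sextic

Let $C$ be of weight six. Then $\sum\nu=3$, so $k=4$ and $d\le9$.

A tangent of type $\mathbf A_5$ gives a fiber of $B$ through a node. The curve $\tilde C$ is recovered by the inverse elementary transformation centered at the other point of $B$ in this fiber. If we center it at the node instead, we get a simple tangent. Doing so for all $d-6$ tangents of type $\mathbf A_5$ produces an irreducible sextic $C_0$ satisfying $(*)$. It has a point $\mathbf D_4$ or $\mathbf D_5$, and its other singular points are those of $C$.

By [4] (see also [1, §2]), an irreducible simple sextic with singular points $\bigoplus\mathbf A_{3i-1}$, $\sum i=6$, and a type $\mathbf D$ point is of torus type. So the group of $C_0$ maps onto $\mathbb Z_2*\mathbb Z_3$. None of the groups found in 4.7 does, so $\rho$ is not central in it. By Proposition 4.6.4 this group is standard.

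Let $G_0$ be the group defined by the braid relations of $C_0$ alone. The central element $\zeta\in G_0$ has degree $6$. Hence the relations (4.1), being of degree zero, hold already in $G_0$.

Conversely, take the triple (4.1) in $\mathbb B_3=\langle u,x\rangle$. Conjugation by $u$ rotates it, the adjacent regions satisfy $R_3$, and the region $u$ is flat. By Lemma 4.1.1, this triple satisfies all braid relations of $C_0$. Thus $G_0=\mathbb B_3$ and $\zeta=\Delta^2$. This settles the case $d=6$.

Passing from $C_0$ to $C$ replaces $d-6$ slopes. For a conjugate $c$ of $u$, the slope $\rho c^{-1}=\Delta^2c^{-4}$ becomes $c$. The new braid relations imply the old ones, and by 4.1 they add only the condition that $u^5$ is central. Hence, for $d\ge7$,
$$\pi_1=V_5\big/\big\langle\Delta^2(\Delta^2\sigma_1^{-5})^{d-6}\big\rangle .$$
The commutator subgroup of $V_5$ has order $120$. So reduction modulo $5$ and the degree give an isomorphism $V_5\cong SL(2,\mathbb F_5)\times\mathbb Z$. Under it, $\Delta^2\mapsto(-1,6)$ and $\sigma_1^5\mapsto(1,5)$. The relator becomes $((-1)^{d-1},d)$, and the theorem follows. ∎

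### 5.2. Examples

The sextic $\mathbf D_4\oplus6\mathbf A_2$ exists, as a perturbation of no. 27 in [5]. Reversing the construction of 5.1 at one, two or three of its tangents gives curves of weight six of degrees $7$, $8$ and $9$.

Let $w\ge3$ be odd. Insert $(w-3)/2$ bigons into each of two opposite edges of the tetrahedron. By [5, §§2.6, 3.6], the result is the skeleton of an irreducible trigonal curve with singular points $4\mathbf A_{w-1}\oplus(w-3)\mathbf A_1$ and no branches tangent to fibers. Remove the nodes by elementary transformations, and choose a generic section of large self-intersection.

Now apply elementary transformations at generic points of this section until its square is $-1$, and contract it. Each of these transformations creates one point $\mathbf D_4$. The resulting plane curve has an ordinary point of multiplicity $d-3$, and its invariant is the given $w$.

## References

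1. A. Akyol, A. Degtyarev, *Geography of irreducible plane sextics*, Proc. London Math. Soc. 111 (2015); arXiv:1406.1491.
2. E. Artal Bartolo, *A curve of degree five with non-abelian fundamental group*, Topology Appl. 79 (1997), 13–29.
3. A. Degtyarev, *Quintics in $\mathbb C\mathrm p^2$ with nonabelian fundamental group*, Algebra i Analiz 11 (1999), no. 5, 130–151.
4. A. Degtyarev, *Oka's conjecture on irreducible plane sextics*, J. London Math. Soc. 78 (2008), 329–351.
5. A. Degtyarev, *The fundamental group of a generalized trigonal curve*, Osaka J. Math. 48 (2011), 749–782; arXiv:0910.0100.
6. A. Degtyarev, *Dihedral coverings of trigonal curves*, Indiana Univ. Math. J. 61 (2012); arXiv:1005.1038.
7. A. Degtyarev, *The Alexander module of a trigonal curve*, Rev. Mat. Iberoam. 30 (2014); arXiv:1008.2550.
8. A. Degtyarev, *Topology of plane algebraic curves: the algebraic approach*, arXiv:0907.0289.
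9. J. Milnor, *On the 3-dimensional Brieskorn manifolds $M(p,q,r)$*, in: Knots, Groups, and 3-Manifolds, Ann. of Math. Studies 84, Princeton, 1975, 175–225.
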